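\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6in,9in},foot=0.6in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mbx}{\mathbf{x}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{Expected Reset Threshold of a Random Almost-Group Automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an automaton with $n$ states in which one letter is a random map that merges exactly one pair of states, and all other letters are random permutations. A reset word sends all states to the same state; here it must have at least $n-1$ letters. We prove that the shortest reset word has length of order $n$, both with high probability and in expectation, for every alphabet with at least two letters. This determines the order of magnitude in a problem of Berlinkov and Nicaud. It also shows that a random set of permutation matrices with one additional positive entry has exponent of order $n$, which sharpens the bound $O(n\ln n)$ of Catalano and Jungers. The proof steers the automaton so that the set of occupied states stays close to a binomial random set while its density falls from nearly $1$ to nearly $0$.
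\end{abstract}

\medskip
\noindent{\bf Remark.~} Throughout, $n$ is sufficiently large, $[n]=\{1,\dots,n\}$, and constants implied by $O(\cdot)$ are absolute. ``With high probability'' (whp) means with probability tending to $1$. A random word of a given length is uniform unless we say otherwise.

\section{Introduction}

An automaton on $[n]$ is a list of $r$ maps $[n]\to[n]$, called letters. Put a token on every state and apply the letters of a word one after another. Tokens that meet stay together, and the word is a \textit{reset word} if all tokens have met by its end. The \textit{reset threshold} $\rt$ is the least length of a reset word. The automaton is \textit{synchronizing} if $\rt<\infty$, and then merging one pair at a time gives $\rt\le n^3$. \v{C}ern\'y's conjecture asserts that $(n-1)^2$ is the true bound; see Szyku\l a \cite{Sz} for a recent survey.

Much is known when the letters are independent uniform maps. Berlinkov \cite{Be} and Nicaud \cite{Ni} proved that whp the automaton is synchronizing. Chapuy and Perarnau \cite{CP} showed that whp $\rt=O(\sqrt n\ln n)$, and Martinsson \cite{Ma} obtained $O(\sqrt{n\ln n})$ in probability. In that model each letter merges linearly many pairs.

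Berlinkov and Nicaud \cite{BN} introduced a model at the opposite extreme. In an \textit{almost-group automaton}, one letter permutes $n-1$ of the states and sends the remaining state to one of them, while all other letters are permutations. Thus there is only one place where tokens can meet. They proved that a random strongly connected automaton of this kind fails to synchronize with probability asymptotic to $(2^{r-1}-1)n^{-2(r-1)}$, and they left open the problem of estimating the expected reset threshold.

The closest earlier bounds rest on a theorem of Friedman et al.\ \cite{FJRST}, by which two random permutations whp carry any pair of states to any other pair in $O(\ln n)$ steps. If there are at least two permutation letters, one can therefore bring the tokens to the meeting place two at a time and get $\rt=O(n\ln n)$ whp. Catalano and Jungers \cite{CJ} used this argument to bound the exponents of random sets of matrices. Gerencs\'er and V\'arkonyi \cite{GV} used the same theorem for a uniform map accompanied by two random permutations. With only one permutation letter the argument does not apply directly, since the merging letter must then be used for transport as well.

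We show that the logarithm is unnecessary, and that one permutation letter is enough.

\begin{theorem}\label{main}
Let $r\ge2$. Let $b_1,\dots,b_{r-1}$ be uniform permutations of $[n]$, and let $a$ be uniform either among the maps with exactly $n-1$ cyclic points, or among all maps whose image has $n-1$ elements. Assume that the letters are independent. There is an absolute constant $C$ such that (i)
\begin{equation}\label{whp}
P(n-1\le \rt\le Cn)=1-O(n^{-1/2}),
\end{equation}
and (ii)
\begin{equation}\label{mean}
n-1\le E[\,\rt\mid \rt<\infty\,]\le Cn .
\end{equation}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The first choice of $a$ is the model of \cite{BN}. The order in \eqref{mean} is unchanged if we condition further on any event of probability bounded away from $0$, such as strong connectivity.
\item The lower bounds are immediate, because a letter reduces the number of occupied states by at most one.
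\item Part (ii) does not follow from part (i). An exceptional automaton may cost up to $n^3$ in our estimates, so we need a good bound outside an event of probability $O(n^{-2})$.
\end{enumerate}

The \textit{exponent} of a set of nonnegative matrices is the least length of a product of them, repetitions allowed, whose entries are all positive. Catalano and Jungers \cite{CJ} proved the bound $O(n\ln n)$ for the following model.

\begin{theorem}\label{matrices}
Take $r\ge2$ independent uniform $n\times n$ permutation matrices, and change a uniformly chosen zero entry of one of them to $1$. Then whp the exponent of the resulting set lies between $n-1$ and $(2C+1)n$.
\end{theorem}

Section \ref{construction} constructs a reset word of linear length in any automaton that satisfies three deterministic conditions. Section \ref{verify} checks these conditions for a random automaton and deduces Theorem \ref{main}. Theorem \ref{matrices} is proved in Section \ref{matsec}. One collision estimate is deferred to the appendix.

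\section{A reset word of linear length}\label{construction}

We use only two letters: a permutation $b$, and a map $a$ whose image has $n-1$ elements. Let $p\ne q$ be the states with $a(p)=a(q)=:z$, and let $h$ be the state missing from the image of $a$. Interchanging $p$ and $q$ if necessary, we assume that $h\ne q$. For an almost-group automaton, $h=p$.

Let $\alpha$ be the permutation that agrees with $a$ except that $\alpha(p)=h$. We write $x\cdot w$ for the state reached from $x$ by reading a word $w$ from left to right, and $x\circ w$ for the state reached when the letter $a$ is interpreted as $\alpha$. The second action is invertible, and $x\circ w^{-1}$ denotes the state $y$ with $y\circ w=x$. We call the $\alpha$-edge from $p$ to $h$ the \textit{false edge}. Unless the $\circ$-path from $x$ uses the false edge, $x\cdot w=x\circ w$. At each time at most one $\circ$-path uses that edge, so
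\begin{equation}\label{differ}
|\{x:\ x\cdot w\ne x\circ w\}|\le |w|.
\end{equation}

Set
\[
M:=\lceil \ln^{20}n\rceil,\qquad D:=\lfloor (\ln n)/10\rfloor .
\]
The three conditions are as follows.
\begin{enumerate}
\item[(A)] For a random word $w$ of length $M$, and all $x\ne y$, $x'\ne y'$,
\[
\bigl|\,n(n-1)\,P(x\circ w=x',\ y\circ w=y')-1\,\bigr|\le n^{-1}.
\]
\item[(B)] For all $x,y$ there is a word $w$ with $|w|\le 3M$ and $x\cdot w=y\cdot w$.
\item[(C)] As $v$ ranges over the words of length at most $D$ that end with $b$, the states $p\circ v^{-1}$, $q\circ v^{-1}$ are all distinct, and differ from $p$ and $q$. As $v$ ranges over the words of length at most $D$ that begin with $b$, the states $h\circ v$, $z\circ v$ are all distinct.
\end{enumerate}

\begin{theorem}\label{det}
If {\rm (A)}, {\rm (B)} and {\rm (C)} hold, then $\rt=O(n)$.
\end{theorem}

Let us describe the plan. If the occupied states formed a binomial random set of fixed density, a pair of tokens could be brought to $\{p,q\}$ in a bounded number of steps on average. The difficulty is that choosing letters according to the positions of the tokens spoils the randomness. We reverse the order of the choices: we first pick a random word, and then plant tokens where this word will merge them. When the word is padded on both sides with $M$ random letters, the planted set and its image are each very close to a binomial set, the second having smaller density. Such rounds can be concatenated. Every round loses track of a few tokens, and these are collected by (B) in a late phase.

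\subsection{Spreading out a sparse perturbation}

For a function $\pi:[n]\to[0,1]$, let $U_\pi$ be the law of the random set that contains each $x$ independently with probability $\pi(x)$. A number in place of $\pi$ means a constant function. The next lemma compares a planted law with a binomial one through the overlap of two independent plantings. This second-moment device is standard; compare Mossel et al.\ \cite{MNSZ}.

\begin{lemma}\label{smooth}
Let $\sigma:=\rho(1-\rho)\ge 1/(2M)$. Let $c:[n]\to[-\rho,1-\rho]$ be a random function such that $|\supp c|\le M^3$ and $\gamma:=\sum_xc(x)$ is nonrandom. Suppose that
\begin{equation}\label{moment}
E\prod_{x\in A}\Bigl(1+\frac{|c(x)|}{\sigma}\Bigr)^4\le n^{1/10}\qquad\text{whenever } |A|\le M^3 .
\end{equation}
Given $c$, let $S$ have law $U_{\rho+c}$. Let $u$ be an independent random word of length $M$, and let $g$ be either $x\mapsto x\circ u$ or its inverse. If {\rm (A)} holds, then $g(S)$ can be coupled with a set $V$ of law $U_{\rho+\gamma/n}$ so that $E|g(S)\,\triangle\, V|\le1$.
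\end{lemma}

\begin{proof}
The density of $U_{\rho+c}$ with respect to $U_\rho$ is
\[
f_c(T)=\prod_x\Bigl(1+\frac{c(x)(\mathbf 1_T(x)-\rho)}{\sigma}\Bigr),
\]
and in $L^2(U_\rho)$ we have $\langle f_c,f_{c'}\rangle=\prod_x(1+c(x)c'(x)/\sigma)$. Let $c_1,c_2$ be independent copies of the function $x\mapsto c(g^{-1}(x))$. Then $g(S)$ has density $f:=Ef_{c_1}$, and $V$ has density $\bar f:=f_{\gamma/n}$.

Expanding the product,
\[
\langle f,f\rangle=1+\sigma^{-1}\sum_x\bigl(Ec_1(x)\bigr)^2+ER,
\]
where $R$ collects the terms that involve at least two states. By (A), $Ec_1(x)=\gamma/n+O(M^3n^{-2})$. Next, $R=0$ unless the supports of $c_1$ and $c_2$ share two points, and by (A) this has probability $O(M^{12}n^{-2})$. Also
\[
|R|\le\prod_{x\in\supp c_2}\bigl(1+|c_1(x)|/\sigma\bigr).
\]
Conditioning on $c_2$ and on the permutation used in $c_1$, we get $ER^4\le n^{1/10}$ from \eqref{moment}. H\"older's inequality now gives $E|R|\le n^{1/40-3/2+o(1)}$. Hence
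\[
\langle f,f\rangle=1+\frac{\gamma^2}{n\sigma}+O(n^{-1.4}).
\]
The same formula holds for
\[
\langle f,\bar f\rangle=E\prod_x\Bigl(1+\frac{\gamma c_1(x)}{n\sigma}\Bigr)
\quad\text{and}\quad
\langle \bar f,\bar f\rangle=\Bigl(1+\frac{\gamma^2}{n^2\sigma}\Bigr)^n,
\]
since $\sum_x|c_1(x)|$ and $\sigma^{-1}$ are at most $n^{o(1)}$. Therefore $\|f-\bar f\|^2=O(n^{-1.4})$.

Let $F$ satisfy $|F(T)-F(T')|\le|T\triangle T'|$ for all $T,T'$. By the Efron--Stein inequality, its variance under $U_\rho$ is at most $n$. As $f-\bar f$ has mean zero,
\[
|EF(g(S))-EF(V)|=|\langle F,f-\bar f\rangle|\le\sqrt n\,\|f-\bar f\|=o(1).
\]
By Kantorovich--Rubinstein duality, the supremum of the left side over such $F$ equals the minimum of $E|g(S)\triangle V|$ over all couplings.
\end{proof}

\subsection{A single round}

Assume (A) and (C), and put $m:=M^2$.

\begin{proposition}\label{round}
For every $\theta\in[2/M,\,1-2/M]$ there are a number $\theta'$ with
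\begin{equation}\label{drop}
\frac{m}{2n}\le\theta-\theta'\le\frac mn ,
\end{equation}
and a random triple $(V,W,V')$ with the following properties. The sets $V$, $V'$ have laws $U_\theta$, $U_{\theta'}$, the word $W$ always has length $O\bigl(m\ln\frac1{\theta(1-\theta)}\bigr)$, and
\begin{equation}\label{lost}
E\,|(V\cdot W)\setminus V'|\le 2M+2 .
\end{equation}
\end{proposition}

\begin{proof}
Define $\rho$ by $\rho+2m(1-\rho)/n=\theta$. Then $\sigma:=\rho(1-\rho)\ge\theta(1-\theta)/2\ge1/(2M)$. Let
\[
\ell:=\lceil\log_2(1/\sigma)\rceil,\qquad N:=2^{41},\qquad L:=\lfloor D/(N+1)\rfloor .
\]
Since $\ell=O(\ln\ln n)$ and $L$ has order $\ln n$, we have $2\le\ell\le L/3$, and $2^L$ exceeds any fixed power of $M$.

{\bf Step 1: the word.~} Choose $i_1,\dots,i_{m\ell}$ independently and uniformly from $[N]$, and let
\[
w:=b^{i_1}a\,b^{i_2}a\cdots b^{i_{m\ell}}a .
\]
Write $w=w_k\,a\,w_k'$, where the displayed $a$ is the $k$th one, and define the \textit{sites of step $k$} by
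\[
P_k:=p\circ w_k^{-1},\qquad Q_k:=q\circ w_k^{-1}.
\]
Their images are $P_k\circ w=h\circ w_k'$ and $Q_k\circ w=z\circ w_k'$.

For $k\ge L$, the $N^L$ possible suffixes $b^{i_{k-L+1}}a\cdots a\,b^{i_k}$ of $w_k$ are distinct words of length at most $D$ ending with $b$. The rest of $w_k$ acts as a permutation. So (C) gives, for every $x$,
\begin{equation}\label{spreadsite}
P(P_k=x\mid i_1,\dots,i_{k-L})\le N^{-L},
\end{equation}
and likewise for $Q_k$. In the same way, for $k\le m\ell-L$,
\begin{equation}\label{spreadimage}
P(P_k\circ w=x\mid i_{k+L+1},\dots,i_{m\ell})\le N^{-L},
\end{equation}
and likewise for $Q_k\circ w$.

By (C), steps $j<k$ with $k-j\le L$ have no common site. By \eqref{spreadsite}, steps farther apart have a common site with probability at most $4N^{-L}$. Hence all $2m\ell$ sites are distinct with probability $1-o(1)$. We condition $w$ on this event.

{\bf Step 2: the planted set.~} Call step $k$ a \textit{merging step} if $\ell$ divides $k$. There are $m$ such steps. Let $c^{\rm in}$ equal $1-\rho$ at both sites of every merging step, and $0$ elsewhere. Given $w$, let $S$ have law $U_{\rho+c^{\rm in}}$. Thus $S$ contains both sites of every merging step.

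Because the sites are distinct, $P_k\cdot w=Q_k\circ w$ for every $k$, and $x\cdot w=x\circ w$ for all $x$ other than the $P_k$. So $S\cdot w$ omits each $P_k\circ w$, and it contains $Q_k\circ w$ exactly when $S$ contains $P_k$ or $Q_k$. For a nonmerging step this has probability $2\rho-\rho^2=\rho+\sigma$.

Form $S'$ by adding to $S\cdot w$ the state $P_k\circ w$ of each nonmerging step, independently with probability $\rho$. Given $w$, the set $S'$ has law $U_{\rho+c^{\rm out}}$, where
\[
\begin{array}{lll}
c^{\rm out}(P_k\circ w)=-\rho, & c^{\rm out}(Q_k\circ w)=1-\rho & \text{for merging steps},\\[2pt]
c^{\rm out}(P_k\circ w)=0, & c^{\rm out}(Q_k\circ w)=\sigma & \text{for the other steps},
\end{array}
\]
and $c^{\rm out}$ vanishes elsewhere. Both supports have size at most $2m\ell\le M^3$. The sums of the two functions are
\[
\gamma^{\rm in}=2m(1-\rho),\qquad \gamma^{\rm out}=m(1-2\rho)+m(\ell-1)\sigma .
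\]
We have $\theta=\rho+\gamma^{\rm in}/n$, and we set $\theta':=\rho+\gamma^{\rm out}/n$. Then $\theta-\theta'=(1-(\ell-1)\sigma)m/n$. Since $\sigma\le1/4$, we have $(\ell-1)\sigma\le\sigma\log_2(1/\sigma)\le1/2$, which gives \eqref{drop}.

{\bf Step 3: the moment condition.~} We check \eqref{moment} for $c^{\rm in}$ and $c^{\rm out}$. Fix $A$. A nonmerging step contributes a factor of at most $2$ to $\prod_{x\in A}(1+|c(x)|/\sigma)$, and a merging step contributes at most $(1+1/\sigma)^2\le2^{3\ell}$. So $L$ consecutive steps contribute at most $2^{L+3\ell(L/\ell+1)}\le2^{5L}$.

For $c^{\rm in}$, split the steps from left to right into windows of $L$ steps, the last possibly shorter. Say that a window is \textit{marked} if one of its sites lies in $A$. Apart from the first window, let $X$ and $X'$ count the marked windows of even and odd index. The product in \eqref{moment} is at most $2^{20L(1+X+X')}$.

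We bound the mean of this quantity for the unconditioned $w$; the conditioning costs a factor of at most $2$. By \eqref{spreadsite}, given the exponents in windows $1,\dots,j-2$, window $j\ge2$ is marked with probability at most $2LM^3N^{-L}$. Hence
\[
E\,2^{40LX}\le\bigl(1+2LM^3N^{-L}2^{40L}\bigr)^{m\ell}=\bigl(1+2LM^32^{-L}\bigr)^{m\ell}\le2,
\]
and the same holds for $X'$. By the Cauchy--Schwarz inequality, the left side of \eqref{moment} is at most $4\cdot2^{20L}\le n^{1/10}$. For $c^{\rm out}$, form the windows from right to left, use the images of the sites, and apply \eqref{spreadimage}.

{\bf Step 4: padding.~} Take random words $u,v$ of length $M$, independent of each other and of everything above, and let
\[
W:=uwv,\qquad T:=S\circ u^{-1},\qquad T':=S'\circ v .
\]
Then $|W|\le2M+(N+1)m\ell$, as required. Since $S\cdot w\subseteq S'$, two applications of \eqref{differ} give $|(T\cdot W)\setminus T'|\le2M$. Lemma \ref{smooth} lets us adjoin sets $V$ and $V'$, of laws $U_\theta$ and $U_{\theta'}$, with $E|T\triangle V|\le1$ and $E|T'\triangle V'|\le1$. This proves \eqref{lost}.
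\end{proof}

\subsection{Iterating the rounds, and the late phase}

\begin{proof}[Proof of Theorem \ref{det}]
Let $\theta_0:=1-2/M$ and $\theta_{i+1}:=\theta_i'$, and stop at the first index $I$ with $\theta_I<2/M$. By \eqref{drop}, $I=O(n/m)$. Let $V_0$ have law $U_{\theta_0}$. Given the construction up to $V_i$, sample $(W_{i+1},V_{i+1})$ from the conditional law of $(W,V')$ given $V=V_i$ in Proposition \ref{round}. Then $V_i$ has law $U_{\theta_i}$ for every $i$.

The tokens of which we have lost track occupy the set
\[
Y_i:=([n]\cdot W_1\cdots W_i)\setminus V_i .
\]
We have $E|Y_0|=2n/M$ and $|Y_{i+1}|\le|Y_i|+|(V_i\cdot W_{i+1})\setminus V_{i+1}|$. By \eqref{lost},
\[
E\,\bigl|[n]\cdot W_1\cdots W_I\bigr|\le E|V_I|+E|Y_I|\le\frac{4n}{M}+(2M+2)I=O(n/M).
\]
The $\theta_i$ are at least $m/(2n)$ apart, so every outcome satisfies
\[
|W_1\cdots W_I|=O\Bigl(m\sum_{i<I}\ln\frac1{\theta_i(1-\theta_i)}\Bigr)
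=O\Bigl(n\int_0^1\ln\frac1{\theta(1-\theta)}\,d\theta\Bigr)=O(n).
\]
Thus some word of length $O(n)$ leaves only $O(n/M)$ occupied states. By (B), these can be merged two at a time with $O(n/M)\cdot3M=O(n)$ further letters.
\end{proof}

\section{Verifying the conditions for a random automaton}\label{verify}

In either model of Theorem \ref{main}, condition on $p,q,h$. Then $\alpha$ is uniform among the permutations with $\alpha(p)=h$, and $b$ is an independent uniform permutation. Our estimates are uniform in $p,q,h$. Let $\cF$ be the event that $\alpha$ and $b$ have a common fixed point. Clearly $P(\cF)=O(n^{-1})$.

\begin{proposition}\label{conds}
Condition {\rm (C)} fails with probability $O(n^{-1/2})$. The probability that $\cF$ does not occur and {\rm (A)} or {\rm (B)} fails is $O(n^{-2})$.
\end{proposition}

We shall expose edges one at a time, forwards or backwards. As long as at most $n/2$ edges are known, the new end of an unexposed edge equals any given state with probability at most $2/n$.

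\subsection{Local structure}

For (C), expose the states in question breadth first, regarding $p,q,h$ (and, in the second half of (C), also $z$) as already seen. The first step uses $b$, so the false edge is not needed as long as each step finds a new state. There are $O(2^D)$ steps, and they all find new states with probability $1-O(4^D/n)$. This proves the first claim of Proposition \ref{conds}.

For the second claim we use three automata: $(\alpha,b)$, $(\alpha^{-1},b^{-1})$ and $(a,b)$. A nonempty set of states is \textit{closed} if both letters map it into itself. Let $\cG$ be the event that in each of the three automata
\begin{itemize}
\item there is no closed set with at most $4$ states, and
\item breadth-first search to depth $D$, from any state, meets at most $5$ non-tree edges.
\end{itemize}

\begin{lemma}\label{local}
$P(\cG^c\cap\cF^c)=O(n^{-2})$.
\end{lemma}

\begin{proof}
A closed set $A$ of size $k$, in any of the automata, is $b$-invariant and satisfies $\alpha(A\setminus\{p\})\subseteq A$. For $k\le4$, the expected number of such sets is $O(n^k\cdot n^{-2k})$ for $p\notin A$, and $O(n^{k-1}\cdot n^{-(2k-1)})$ for $p\in A$. This settles $k=2,3,4$. A closed singleton either gives $\cF$, or requires $b(p)=p=\alpha(q)$, which has probability $O(n^{-2})$.

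In a search, at most one examined edge is determined in advance: the false edge, its reverse, or the second of the two $a$-edges leading to $z$. The chance that five of the other edges are non-tree edges is $O((4^D/n)^5)=O(n^{-4})$. Now sum over the starting state.
\end{proof}

\begin{lemma}\label{spread}
Suppose that $\cG$ holds. In each of the three automata, a random word of length $i\le D$ takes a given state $x$ to a given state $y$ with probability at most
\[
\ep_i:=(1-2^{-8})^{\lfloor i/8\rfloor}.
\]
\end{lemma}

\begin{proof}
Let $B_j$ be the set of states reached from some fixed state by words of length at most $j$. There are no small closed sets, so $|B_4|\ge5$. Counting tree edges gives $|B_{j+1}|-1\ge2|B_j|-5$, whence $|B_7|\ge12$.

Take the search tree from $x$; we may assume that it contains $y$. Let $H$ consist of the non-tree edges, together with the tree paths from $x$ to their tails and to $y$. Every path of length at most $D$ from $x$ to $y$ lies in $H$. At most $10$ states have both outgoing edges in $H$. Since $|B_7|>10$, from every state some word of length $8$ leaves $H$. Apply this to consecutive blocks of $8$ letters.
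\end{proof}

Note that $\ep_D$ is smaller than a fixed negative power of $n$.

\subsection{Mixing of pairs}

A first-moment bound for a single pair does not give the error $O(n^{-2})$. We amplify it by following many pairs at once. Let
\[
K:=\lceil\ln^2n\rceil,\qquad s:=2K,\qquad t:=s^9 .
\]
For an $s$-tuple $\mbx$ of distinct states, define the normalized collision probability
\[
X(\mbx):=n^s\,P_{w,w'}(\mbx\circ w=\mbx\circ w'),
\]
where $w,w'$ are independent random words of length $t$ and the automaton is fixed. Put $X(\mbx):=0$ if $\mbx$ has a repeated entry. The following lemma is proved in the appendix.

\begin{lemma}\label{collision}
Fix states $x\ne y$ and words $u_1,\dots,u_K$ of length $D$. Let $\mbx:=(x\circ u_1,\,y\circ u_1,\dots,x\circ u_K,\,y\circ u_K)$. Then $E[X(\mbx)\mathbf 1_\cG]\le6$.
\end{lemma}

\begin{lemma}\label{mixing}
The probability that $\cG$ holds and {\rm (A)} fails is $O(n^{-3})$.
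\end{lemma}

\begin{proof}
Let $u_1,\dots,u_K$ now be independent random words, and let $E_u$ denote the average over them. By Lemma \ref{collision} and Markov's inequality, after discarding a part of $\cG$ of probability $O(n^{-3})$ we have $E_uX(\mbx)\le n^5$ for all $x\ne y$. Fix such an automaton and a pair $x\ne y$. By Lemma \ref{spread}, the entries of $\mbx$ are distinct with probability at least $1-s^2\ep_D=1-o(1)$.

For such an $\mbx$, let $\mu_i$ be the law of $(x,y)\circ u_iw$, with $w$ a random word of length $t$. Let $d_i$ be the relative entropy of $\mu_i$ with respect to the uniform law on $[n]^2$. Entropy is subadditive, and the entropy of a law is at least minus the logarithm of its collision probability. Hence
\[
\sum_{i=1}^Kd_i\le\ln X(\mbx).
\]
By Jensen's inequality, the mean of $K^{-1}\sum_id_i$, given that the entries are distinct, is at most $K^{-1}\ln(2n^5)=o(1)$.

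Pinsker's inequality and convexity now show that a random word of length $D+t$ takes $(x,y)$ to a pair whose law is within $o(1)$ of uniform in total variation, uniformly in $x\ne y$. The uniform law on pairs of distinct states is stationary for the action $\circ$. So after $k(D+t)$ or more letters, the distance from that law is at most $2^{-k}$. Since $M/(D+t)$ has order $\ln^2n$, the distance after $M$ letters is below $n^{-4}$, which gives (A).
\end{proof}

\subsection{Merging of pairs}

Condition (A) concerns the action $\circ$, so to deduce (B) we must keep away from the false edge. Choose an absolute constant $D_0$ with $\sum_{i>D_0}\ep_i\le1/4$. Call a state \textit{remote} if it is not of the form $h\circ v$ with $|v|\le D_0$.

\begin{lemma}\label{remote}
Outside $\cF$ and an event of probability $O(n^{-2})$, there are distinct remote states $x_0,y_0$ and a word $v_0$ of length $O(1)$ with $x_0\cdot v_0=y_0\cdot v_0$.
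\end{lemma}

\begin{proof}
Let $k_0:=2^{D_0+2}$. Fewer than $k_0/2$ states are not remote. Suppose that the $b$-cycles of $p$ and $q$ are both longer than $k_0$. Then each coordinate of $(p,q)\circ(b^k)^{-1}$ takes distinct values for $1\le k\le k_0$. For some $k$ both coordinates are remote, and we take $v_0=b^ka$.

Otherwise some $x\in\{p,q\}$ lies on a $b$-cycle of length at most $k_0$, an event of probability $O(n^{-1})$. The probability that such a cycle contains two distinct elements of $\{p,q,h\}$ is $O(n^{-2})$, and we discard this case. Condition on the cycle. We have $b^{-1}(x)\ne h$, since otherwise $x=h=p$ is a common fixed point of $\alpha$ and $b$.

Expose the paths from $p$ and $q$ obtained by applying $b^{-1}$ and $\alpha^{-1}$ alternately, $k_0$ times each. The first step from $x$ is known. With conditional probability $1-O(n^{-1})$, every other step exposes a new edge and finds a new state outside $\{p,q,h\}$. Then neither path uses the false edge, and each coordinate of $(p,q)\circ((ab)^k)^{-1}$ takes distinct values for $1\le k\le k_0$. We conclude as before, with $v_0=(ab)^ka$.
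\end{proof}

\begin{lemma}\label{merge}
The event $\cG$, condition {\rm (A)} and the conclusion of Lemma \ref{remote} together imply {\rm (B)}.
\end{lemma}

\begin{proof}
Fix $x,y$. We may assume that no word of length $D$ merges them. Let $u$ be a random word of length $D$, and set $(x_1,y_1):=(x,y)\cdot u$. By Lemma \ref{spread} for $(a,b)$, each coordinate equals any given state with probability at most $\ep_D$.

Let $v$ be an independent random word of length $D$, and set $(x_2,y_2):=(x_0,y_0)\circ v^{-1}$. Apply Lemma \ref{spread} to $(\alpha^{-1},b^{-1})$. Since $x_0$ and $y_0$ are remote, with probability at least $1/2$ neither backward path visits $h$. Condition $v$ on this event. Then $vv_0$ merges $x_2$ and $y_2$, and each of these two states equals any given state with probability at most $2\ep_D$.

Finally, given $u$ and $v$, choose random words $w_1,w_2$ of length $M$, conditioned on
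\[
(x_1,y_1)\circ w_1w_2=(x_2,y_2).
\]
By (A), the law of $(u,w_1)$ is at most twice the law under which $w_1$ is uniform and independent of $u$. The same is true of $(v,w_2)$. So the two $\circ$-paths along $w_1w_2$ visit $p$ with probability $O(M\ep_D)=o(1)$; here we follow $w_1$ forwards from $(x_1,y_1)$, and $w_2$ backwards from $(x_2,y_2)$. When they avoid $p$, the word $uw_1w_2vv_0$ merges $x$ and $y$. Its length is at most $3M$.
\end{proof}

Lemmas \ref{local}, \ref{mixing}, \ref{remote} and \ref{merge} prove the second claim of Proposition \ref{conds}.

\subsection{Bounding the expectation}

\begin{proof}[Proof of Theorem \ref{main}]
Additional letters cannot increase the reset threshold. So \eqref{whp} follows from Theorem \ref{det} and Proposition \ref{conds}, with $b=b_1$.

Condition (B) alone gives $\rt\le3Mn$. We claim that
\begin{equation}\label{tail}
P(3Mn<\rt<\infty)=O(n^{-2}).
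\end{equation}

{\bf Case I.~} $r\ge3$. Let $F$ be the number of fixed points of $\alpha$. The probability that $\alpha$ shares a fixed point with $b_1$ and also shares one with $b_2$ is at most $E[F^2]/n^2=O(n^{-2})$. Now apply Proposition \ref{conds} to both $b=b_1$ and $b=b_2$.

{\bf Case II.~} $r=2$. Let $x$ be a common fixed point of $\alpha$ and $b$. If $x\notin\{p,q\}$, then both letters fix $x$ and send no other state to it. If $x=p$, then both letters permute $[n]\setminus\{p\}$. In either case $\rt=\infty$. The remaining possibility, $x=q$, has probability $O(n^{-2})$. So \eqref{tail} again follows from Proposition \ref{conds}.

Combining \eqref{whp} and \eqref{tail} with the bound $n^3$, we obtain
\[
E[\rt\cdot\mathbf 1_{\{\rt<\infty\}}]\le O(n)+O(n^{-1/2})\cdot3Mn+O(n^{-2})\cdot n^3=O(n).
\]
Since $P(\rt<\infty)\to1$, this proves \eqref{mean}, after increasing $C$ if necessary.
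\end{proof}

\section{Proof of Theorem \ref{matrices}}\label{matsec}

Multiplying a nonnegative column vector by one of the matrices increases its number of positive entries by at most one. So the exponent is at least $n-1$.

For the upper bound we use the passage from matrices to automata of Blondel, Jungers and Olshevsky \cite{BJO}, as in \cite{CJ}. Represent a map by the matrix with a $1$ in position $(x,y)$ when $x$ is sent to $y$. In the modified row, keep the new $1$ and erase the old one. The modified matrix then represents a uniform map with an image of size $n-1$, since each such map arises in exactly two ways.

By Theorem \ref{main}, whp the resulting automaton has a reset word of length at most $Cn$. The corresponding product $\Pi_1$ of the original matrices has a positive column, say column $x$. The transposed matrices have the same joint law as the original ones. Hence whp some product $\Pi_2$ of at most $Cn$ matrices has a positive row, say row $y$. By (A), whp some product $\Pi_3$ of $M\le n$ matrices has a positive $(x,y)$ entry. All entries of $\Pi_1\Pi_3\Pi_2$ are then positive. \qed

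\section{Concluding remarks, open questions}

Our constant $C$ is very large, because we chose $N$ to make Step 3 short. We do not know whether $\rt/n$ converges in distribution, or whether $E[\,\rt\mid\rt<\infty\,]/n$ has a limit.

It is also natural to let the letter $a$ merge $d$ disjoint pairs, with $d\to\infty$. The number of opportunities for a collision then suggests the order $n/\sqrt d$. Our method does not reach below order $n$: it passes close to a binomial set of density $1/2$, and the word has to supply the linear entropy of that set.

\appendix
\section{Proof of Lemma \ref{collision}}

The argument uses the path-exposure method of Broder and Shamir \cite{BS}, which Friedman et al.\ \cite{FJRST} applied to tuples. All paths here are for the action $\circ$.

First expose the false edge and the $s$ paths that define $\mbx$. We call these edges \textit{initial}; there are at most $sD+1$ of them. Condition on them, and assume that the entries of $\mbx$ are distinct. We must show that
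\begin{equation}\label{goal}
P(\mbx\circ w=\mbx\circ w',\ \cG)\le6n^{-s},
\end{equation}
where the words and the remaining edges are all random. Consider the $2s$ paths from the entries of $\mbx$ along $w$ and along $w'$. Call a time $j\le t$ \textit{private} if the $j$th edge of each $w$-path is not initial and is traversed exactly once by the $2s$ paths together.

\medskip
{\bf Collisions with many private times.~} Fix $w,w'$ and $j$. Expose the $w'$-paths and the first $j-1$ steps of the $w$-paths. Then, from the ends of the $w'$-paths, expose the last $t-j$ letters of $w$ backwards. If there is a collision and $j$ is private, the $j$th edges of the $w$-paths are distinct and still unexposed, and their heads are prescribed. This has probability at most $(n-3st)^{-s}=(1+o(1))n^{-s}$. Averaging over $j$,
\begin{equation}\label{private}
P(\mbx\circ w=\mbx\circ w',\ \text{at least $t/2$ times are private})\le(2+o(1))n^{-s}.
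\end{equation}

{\bf Most times are private.~} Now expose the $2s$ paths forwards, one after another. A step is \textit{fresh} if its edge was unexposed, and \textit{old} otherwise. A fresh step that lands on a state seen before is a \textit{hit}. Each of the following three statements fails on a part of $\cG$ of probability at most $n^{-s}$.
\begin{enumerate}
\item[(a)] There are at most $2s$ hits. Indeed, there are $2st$ steps, each a hit with conditional probability $O(st/n)$, and $(O(s^2t^2/n))^{2s}\le n^{-s}$.
\item[(b)] No word of length $s^2$ occurs at two different places in $w,w'$. The failure probability is at most $(2t)^22^{-s^2}\le n^{-s}$.
\item[(c)] Every factor of $w$ or $w'$ of length $s^7$, read from any state, visits at least $s^5$ states. To see this, fix an automaton in $\cG$, a position and a starting state. The factor contains $s^6$ disjoint blocks of $D$ letters. While fewer than $s^5$ states have been visited, Lemma \ref{spread} shows that each block ends at a state not visited before that block with conditional probability at least $1/2$. The failure probability is therefore at most $e^{-s^6/10}$, and there are at most $2tn$ choices of position and state.
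\end{enumerate}

Assume (a), (b) and (c). Divide the fresh steps into stretches of consecutive steps, ending a stretch at each hit and at the end of each path. There are at most $4s$ such stretches, and at most $4s$ maximal stretches of old steps. Cut the exposed graph at the ends of the initial edges and at the ends of the fresh stretches. There are at most $s^2$ cut states, so the graph falls into at most $2s^2$ unbranched segments. A segment is either a single initial edge or a part of a fresh stretch.

Suppose that an old stretch has length at least $s^7$. By (c), it runs along $s^2$ consecutive edges of one segment. These edges were also traversed consecutively when they were fresh. By (b), the two traversals read the same place of the same word. Then two different paths labelled by that word are in the same state at the same time. This is impossible, since they start at distinct states and the letters act as permutations.

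Thus there are at most $4s^8$ old steps. At most twice as many steps use an edge that is initial or repeated, and $8s^8\le t/2$. So at least $t/2$ times are private. Adding the three failure probabilities to \eqref{private} gives \eqref{goal}. \qed

\end{document}
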